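\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=black}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dB}{\partial B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

\title[Stability of the Ball Between Two Fractional Perimeters]
{A Short Proof of the Stability of the Ball for the Ratio of Two Fractional Perimeters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberti, Cozzi, Massaccesi and Mirmina proved that, for $0<s<t<1$, the ball is a
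stable minimizer of
\[
\F(E)\coloneqq \frac{P_t(E)^{\frac{1}{n-t}}}{P_s(E)^{\frac{1}{n-s}}}
\]
among nearly spherical sets. We give a short, self-contained proof that uses neither
variations of $\F$ nor special functions. It rests on one inequality: the Gagliardo
seminorm on the sphere, normalized on linear functions, is nondecreasing in its
order. The proof also shows that the size of the admissible perturbations can be
taken to be a dimensional constant times $t-s$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\geq2$ and $\alpha\in(0,1)$. The $\alpha$-perimeter of a Borel set
$E\subset\R^n$, which goes back to \cite{CRS,Vis}, is
\[
P_\alpha(E)\coloneqq\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{n+\alpha}}.
\]
It is invariant under rigid motions and homogeneous of degree $n-\alpha$ under
dilations. At fixed volume its only minimizers are balls \cite{FS}, and the sharp
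quantitative form of this fact is proved in \cite{FFMMM}.

If the volume is replaced by a second fractional perimeter, one is led to minimize
\[
\F(E)\coloneqq\frac{P_t(E)^{\frac1{n-t}}}{P_s(E)^{\frac1{n-s}}},
\qquad 0<s<t<1,
\]
which is invariant under translations and dilations. Minimizers exist \cite{DNRV}
and are conjectured to be balls. Alberti, Cozzi, Massaccesi and Mirmina \cite{ACMM}
established the local form of the conjecture. The purpose of this note is to give a
simpler proof of their result.

Let $B$ be the closed unit ball. For $u\in C^1(\dB)$ with $u>-1$ we put
\[
E_u\coloneqq\{\rho x\colon x\in\dB,\ 0\leq\rho\leq1+u(x)\},
\]
and we call $z_0+rE_u$ the \emph{graph over the ball $B(z_0,r)$ via $u$}. The next
three statements are Theorem 1.1, Theorem 1.2 and Corollary 1.3 of \cite{ACMM},
with the dependence of $\eps_1,\eps_0,c_0$ on $s$ and $t$ made explicit.

\begin{theorem}\label{thm:local}
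Let $n\geq2$ and $0<s<t<1$. There is $\eta_1=\eta_1(n)>0$ with the following
property. If $E$ is a graph over some ball via a function $u$ with
$\|u\|_{C^1}\leq\eps_1\coloneqq\eta_1(t-s)$, then
\[
\F(E)\geq\F(B),
\]
with equality exactly when $E$ is a ball.
\end{theorem}

This is deduced from a quantitative estimate.

\begin{theorem}\label{thm:quant}
Let $n\geq2$ and $0<s<t<1$. There is $\eta_0=\eta_0(n)>0$ with the following
property. Suppose that $E$ is a graph, via a function $u$ with
$\|u\|_{C^1}\leq\eps_0\coloneqq\eta_0(t-s)$, over the ball that has the same
volume and barycenter as $E$. Then
\begin{equation}\label{eq:main}
\F(E)\geq\F(B)+c_0\|u\|^2_{H^{\frac{1+t}2}},
\qquad
c_0\coloneqq\frac{(t-s)\,\F(B)}{8\big(|\dB|+t(n-t)P_t(B)\big)}.
\end{equation}
\end{theorem}

Recall that the Fraenkel asymmetry $A(E)$ is the infimum of $|E\triangle B'|/|E|$
over all balls $B'$ with $|B'|=|E|$.

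\begin{corollary}\label{cor:asym}
Under the assumptions of Theorem \ref{thm:quant},
$\F(E)\geq\F(B)+cA(E)^2$ for some $c=c(n,s,t)>0$.
\end{corollary}

\subsection*{Remarks and open problems}

\begin{remark}\label{rem:comparison}
The proof in \cite{ACMM} has three parts. It computes the first and second
variations of $\F$ at every $u$ near $0$. It proves that the second variation at
$0$ is coercive, starting from formulas in terms of the Gamma function for
$P_\alpha(B)$ and for the eigenvalues of the Gagliardo seminorm. Finally, and this
is the longest part, it estimates how the second variation changes along rays. Here
the first and third parts are replaced by a pointwise bound on a positive kernel,
and the second by Proposition \ref{prop:mono}. The only results we quote are the
decomposition into spherical harmonics and the Funk--Hecke theorem.
\end{remark}

\begin{remark}\label{rem:credit}
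Several ingredients are known. Expanding the energy directly on nearly spherical
sets, and Lemma \ref{lem:low}, go back to Fuglede \cite{Fug}. The identity
\eqref{eq:polar} and the idea of freezing its kernel come from Figalli, Fusco, Maggi,
Millot and Morini \cite[Section 2]{FFMMM}, who use them to bound $P_\alpha$ from
below; we need the two-sided expansion with its exact constants. The value of the
first eigenvalue (Corollary \ref{cor:trans}) and a closed formula equivalent to
\eqref{eq:increments} can also be found there. Increments of the eigenvalues are
already compared in \cite[Section 4]{ACMM}. Our derivation of \eqref{eq:increments}
is an elementary instance of the idea of generating a spectrum with conformal vector
fields \cite{BOO,BO}. The contribution of this note is to reduce the theorem to the
inequality $Q_s\leq Q_t$ below, and to prove each step directly.
\end{remark}

\begin{remark}
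To our knowledge, the global minimality of the ball for $0<s<t<1$ is open, and we do
not address it. When $P_t$ is replaced by the classical perimeter, it has been
proved for $n=2$ in \cite{FI,LYYYZ} and for $n=3$ in \cite{FLZ}.
\end{remark}

\medskip
\noindent\textbf{Sketch of the proof.}
Let $\|u\|_2^2$ be the mean of $u^2$ on $\dB$. Let $Q_\alpha(u)$ be the squared
$H^{\frac{1+\alpha}2}$-seminorm, normalized to agree with $\|u\|_2^2$ on linear
functions. If $|E_u|=|B|$, then, up to a small error,
\[
\log\frac{\F(E_u)}{\F(B)}\approx
\frac t2\big(Q_t(u)-\|u\|_2^2\big)-\frac s2\big(Q_s(u)-\|u\|_2^2\big).
\]
Since $Q_s\leq Q_t$, the right-hand side is at least
$\frac{t-s}2\big(Q_t(u)-\|u\|_2^2\big)$. The constraints make $u$ almost orthogonal
to affine functions, and then $Q_t(u)\geq\frac32\|u\|_2^2$.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec:prelim} fixes the notation. The expansion of $P_\alpha$ is proved
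in Section \ref{sec:exp} and the monotonicity of $Q_\alpha$ in Section
\ref{sec:mono}. Section \ref{sec:proofs} combines the two.

\section{Preliminaries}\label{sec:prelim}

Unless otherwise stated, $O(a)$ denotes a quantity bounded in absolute value by
$Ca$, where $C$ depends only on $n$. We write $\sigma$ for the surface measure on
$\dB$, $|\dB|$ for its total mass and $\fint$ for the mean over $\dB$. We set
$\|u\|_2^2\coloneqq\fint u^2$ and $\|u\|_{C^1}\coloneqq\sup|u|+\sup|\nabla u|$,
where $\nabla u$ is the tangential gradient. In particular,
\begin{equation}\label{eq:lip}
|u(x)-u(y)|\leq2\|u\|_{C^1}|x-y|\qquad\text{for all }x,y\in\dB.
\end{equation}
For $\alpha\in(0,1)$ we define
\[
[u]_\alpha^2\coloneqq\int_{\dB\times\dB}\frac{(u(x)-u(y))^2}{|x-y|^{n+\alpha}}
\,d\sigma_x\,d\sigma_y,
\qquad
Q_\alpha(u)\coloneqq\frac{[u]_\alpha^2}{\alpha(n-\alpha)P_\alpha(B)}.
\]
The Sobolev norm in \eqref{eq:main} is
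\begin{equation}\label{eq:norm}
\|u\|^2_{H^{\frac{1+t}2}}\coloneqq\int_{\dB}u^2\,d\sigma+[u]_t^2
=|\dB|\,\|u\|_2^2+t(n-t)P_t(B)\,Q_t(u).
\end{equation}
The function $|x-y|^{2-n-\alpha}$ is integrable on $\dB\times\dB$, so by
\eqref{eq:lip} the quadratic form $Q_\alpha$ is finite and continuous on $C^1(\dB)$.

Let $\cH_k$ be the space of restrictions to $\dB$ of homogeneous harmonic
polynomials of degree $k$. We use two classical facts, for which we refer to
\cite[Chapter 3]{Gro}. First, $L^2(\dB)$ is the orthogonal sum of the spaces
$\cH_k$, $k\geq0$; we denote by $u_k$ the component of $u$ in $\cH_k$. Second
(the Funk--Hecke theorem), for every continuous $\kappa\colon[-1,1]\to\R$ there are
numbers $m_k$ such that
\begin{equation}\label{eq:FH}
\int_{\dB}\kappa(x\cdot y)Y(y)\,d\sigma_y=m_kY(x)
\qquad\text{for all }Y\in\cH_k,\ x\in\dB.
\end{equation}

\begin{lemma}\label{lem:low}
Let $\|u\|_{C^1}\leq\eps\leq\frac12$. If $|E_u|=|B|$ and the barycenter of $E_u$ is
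the origin, then $\|u_0\|_2^2+\|u_1\|_2^2=O(\eps^2)\|u\|_2^2$.
\end{lemma}

\begin{proof}
In polar coordinates the assumptions read $\fint(1+u)^n=1$ and
$\fint(1+u)^{n+1}x_j=0$ for $1\leq j\leq n$. Since $(1+u)^m=1+mu+O(u^2)$ for
$m=n,n+1$, the numbers $\fint u$ and $\fint ux_j$ are
$O(\|u\|_2^2)=O(\eps\|u\|_2)$. The functions $1,\sqrt n\,x_1,\dots,\sqrt n\,x_n$
form an orthonormal basis of $\cH_0\oplus\cH_1$, and the claim follows.
\end{proof}

\section{Expansion of the fractional perimeter near the ball}\label{sec:exp}

\begin{proposition}\label{prop:exp}
Let $\alpha\in(0,1)$, $\|u\|_{C^1}\leq\eps\leq\frac12$ and $|E_u|=|B|$. Then
\begin{equation}\label{eq:exp}
\frac{P_\alpha(E_u)}{P_\alpha(B)}
=1+\frac{\alpha(n-\alpha)}2\big(Q_\alpha(u)-\|u\|_2^2\big)
+O(\eps)\big(Q_\alpha(u)+\|u\|_2^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $R\coloneqq1+u$. For distinct $x,y\in\dB$ let
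\[
F(r,\rho)\coloneqq\frac{(r\rho)^{n-1}}{|rx-\rho y|^{n+\alpha}}
=\frac{(r\rho)^{n-1}}{\big((r-\rho)^2+r\rho|x-y|^2\big)^{\frac{n+\alpha}2}},
\qquad
I(a,b)\coloneqq\int_0^a\!\int_b^\infty F\,d\rho\,dr.
\]
Both depend on $x,y$ only through $|x-y|$. In polar coordinates, $P_\alpha(E_u)$ is
the integral of $I(R(x),R(y))$ over $\dB\times\dB$. Comparing the domains of
integration, we have
\[
I(a,b)+I(b,a)=I(a,a)+I(b,b)+\int_b^a\!\int_b^aF\,d\rho\,dr.
\]
By scaling, $I(a,a)=a^{n-\alpha}I(1,1)$. By rotation invariance,
$\int_{\dB}I(1,1)\,d\sigma_y=P_\alpha(B)/|\dB|$ for every $x$. Symmetrizing in $x$
and $y$ therefore gives
\begin{equation}\label{eq:polar}
P_\alpha(E_u)=P_\alpha(B)\fint R^{n-\alpha}
+\frac12\int_{\dB\times\dB}\bigg(\int_{R(y)}^{R(x)}\!\int_{R(y)}^{R(x)}
F\,d\rho\,dr\bigg)d\sigma_x\,d\sigma_y.
\end{equation}

In the last integral $r$ and $\rho$ lie in $[1-\eps,1+\eps]$, and
$|r-\rho|\leq2\eps|x-y|$ by \eqref{eq:lip}. Hence
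$F=(1+O(\eps))|x-y|^{-n-\alpha}$ there, and the second term in \eqref{eq:polar}
equals $\frac12(1+O(\eps))[u]_\alpha^2$. For the first term, Taylor's formula gives
\[
R^{n-\alpha}=1+\frac{n-\alpha}n(R^n-1)-\frac{\alpha(n-\alpha)}2u^2+O(|u|^3),
\]
and $R^n-1$ has mean zero because $|E_u|=|B|$. Dividing \eqref{eq:polar} by
$P_\alpha(B)$ we obtain \eqref{eq:exp}.
\end{proof}

Applied to translates of the ball, this expansion identifies the normalization of
$Q_\alpha$.

\begin{corollary}\label{cor:trans}
We have $Q_\alpha(x_j)=\|x_j\|_2^2$ for $1\leq j\leq n$, and
$Q_\alpha(u)\leq4\|u\|_{C^1}^2$ for every $u\in C^1(\dB)$.
\end{corollary}

\begin{proof}
For small $\tau>0$ we have $B+\tau e_j=E_{g_\tau}$, where
\[
g_\tau(x)=\tau x_j+\sqrt{1-\tau^2(1-x_j^2)}-1,
\]
and $g_\tau/\tau\to x_j$ in $C^1$ as $\tau\to0$. For $u=g_\tau$ the left-hand side
of \eqref{eq:exp} equals $1$. Subtracting $1$, dividing by $\tau^2$ and letting
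$\tau\to0$ proves the first claim. Since $|x-y|^2=\sum_j(x_j-y_j)^2$, it follows
from \eqref{eq:lip} that
$Q_\alpha(u)\leq4\|u\|_{C^1}^2\sum_jQ_\alpha(x_j)=4\|u\|_{C^1}^2$.
\end{proof}

In particular $Q_\alpha(u)+\|u\|_2^2=O(\eps^2)$ in Proposition \ref{prop:exp}. If
$\eps$ is smaller than a dimensional constant, we may thus apply
$\log(1+z)=z+O(z^2)$ to \eqref{eq:exp}, and we get
\begin{equation}\label{eq:log}
\frac1{n-\alpha}\log\frac{P_\alpha(E_u)}{P_\alpha(B)}
=\frac\alpha2\big(Q_\alpha(u)-\|u\|_2^2\big)
+O(\eps)\big(Q_\alpha(u)+\|u\|_2^2\big).
\end{equation}

\section{Monotonicity of the normalized seminorms}\label{sec:mono}

\begin{proposition}\label{prop:mono}
If $0<s<t<1$ and $u\in C^1(\dB)$, then
\[
\sum_{k\geq1}k\,\|u_k\|_2^2\leq Q_s(u)\leq Q_t(u).
\]
\end{proposition}

\begin{proof}
Fix $\alpha\in(0,1)$, and for $y\in\dB$ set
\[
w\coloneqq y_1+iy_2,\qquad K\coloneqq(1-y_1)^{-p},\qquad p\coloneqq\frac{n+\alpha}2.
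\]

\textit{Step 1: diagonalization.} The function $\re w^k$ belongs to $\cH_k$ and
equals $1$ at $e_1$, so in \eqref{eq:FH} we have
$m_k=\int_{\dB}\kappa(y_1)\re w^k\,d\sigma$. Moreover \eqref{eq:FH} implies
\[
\int_{\dB\times\dB}(u(x)-u(y))^2\kappa(x\cdot y)\,d\sigma_x\,d\sigma_y
=2|\dB|\sum_{k\geq0}(m_0-m_k)\|u_k\|_2^2.
\]
Take $\kappa(z)=\min\{N,(1-z)^{-p}\}$ and let $N\to\infty$. Since
$|x-y|^2=2(1-x\cdot y)$ and $1-\re w^k\geq0$, monotone convergence gives
\begin{equation}\label{eq:diag}
Q_\alpha(u)=\sum_{k\geq0}\mu_k\|u_k\|_2^2,
\qquad
\mu_k=c\int_{\dB}(1-\re w^k)K\,d\sigma,
\end{equation}
with $c=c(n,\alpha)>0$. Each $\mu_k$ is finite, because $Q_\alpha$ is finite on
$\cH_k$. Clearly $\mu_0=0$, and $\mu_1=1$ by Corollary \ref{cor:trans}.

\textit{Step 2: one integration by parts.} We claim that the increments
\[
d_k\coloneqq\mu_{k+1}-\mu_k=c\int_{\dB}\re\big(w^k(1-w)\big)K\,d\sigma
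\]
satisfy
\begin{equation}\label{eq:rec}
(k+n-1-p)\,d_k=(k-1+p)\,d_{k-1}\qquad\text{for }k\geq1.
\end{equation}
Let $\zeta\coloneqq e_1+ie_2$, so that $w=\zeta\cdot y$ and $\zeta\cdot\zeta=0$
(the product is complex bilinear). Consider the vector field
\[
X\coloneqq(1-y_1)\zeta+w(e_1-y)=(\zeta-wy)+i(y_2e_1-y_1e_2).
\]
The second expression is the tangential gradient of $w$ plus $i$ times a rotation
field. So $X$ is tangent to $\dB$, and its divergence on $\dB$ is
$\Delta_{\dB}w=-(n-1)w$. The first expression gives $X\cdot\zeta=w(1-w)$ and
$X\cdot e_1=(1-y_1)(1+w)$. In summary,
\[
\dive X=-(n-1)w,\qquad\partial_Xw=w(1-w),\qquad\partial_XK=p(1+w)K.
\]
By the product rule, the field $V\coloneqq w^{k-1}(1-w)X$ satisfies, away from $e_1$,
\[
\dive(KV)=\big[(k-1+p)w^{k-1}-(k+n-1-p)w^k\big](1-w)K.
\]
Take real parts and integrate over $\{y\in\dB\colon|y-e_1|>\delta\}$. To obtain
\eqref{eq:rec}, it suffices to check that the boundary term vanishes as
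$\delta\to0$. On the boundary we have $1-y_1=\delta^2/2$, hence
$1-w=-iy_2+O(\delta^2)$ and $X=e_1-y+O(\delta^2)$. Therefore
$V=-iy_2(e_1-y)+O(\delta^3)$, with a constant that may depend on $k$, and so
$\re V=O(\delta^3)$. The flux of $K\re V$ is then
$O(\delta^{-n-\alpha}\,\delta^3\,\delta^{n-2})=O(\delta^{1-\alpha})$, which proves
the claim.

\textit{Step 3: conclusion.} Since $d_0=1$, iterating \eqref{eq:rec} yields
\begin{equation}\label{eq:increments}
\mu_{k+1}-\mu_k=\prod_{j=1}^k\frac{n+2j-2+\alpha}{n+2j-2-\alpha}.
\end{equation}
Every factor is larger than $1$ and increasing in $\alpha$. Hence $\mu_k\geq k$ and
$\mu_k$ is nondecreasing in $\alpha$. The proposition follows from \eqref{eq:diag}.
\end{proof}

\section{Proof of Theorems \ref{thm:local} and \ref{thm:quant}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
After a translation and a dilation, $E=E_u$ has volume $|B|$ and barycenter $0$. Let
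$\eps\coloneqq\|u\|_{C^1}\leq\eta_0(t-s)$. If $\eta_0$ is small, Proposition
\ref{prop:mono} and Lemma \ref{lem:low} give
\begin{equation}\label{eq:gap}
Q_t(u)\geq2\big(\|u\|_2^2-\|u_0\|_2^2-\|u_1\|_2^2\big)\geq\frac32\|u\|_2^2.
\end{equation}
Subtract \eqref{eq:log} for $\alpha=s$ from \eqref{eq:log} for $\alpha=t$. Using
$Q_s(u)\leq Q_t(u)$ and \eqref{eq:gap}, both in the error terms and in the main
terms, we find that for some $C=C(n)$
\begin{align*}
\log\frac{\F(E)}{\F(B)}
&\geq\frac t2\big(Q_t(u)-\|u\|_2^2\big)-\frac s2\big(Q_s(u)-\|u\|_2^2\big)
-C\eps\,Q_t(u)\\
&\geq\frac{t-s}2\big(Q_t(u)-\|u\|_2^2\big)-C\eps\,Q_t(u)\\
&\geq\Big(\frac{t-s}6-C\eps\Big)Q_t(u).
\end{align*}
If also $C\eta_0\leq\frac1{24}$, then $e^z\geq1+z$ gives
\begin{equation}\label{eq:final}
\F(E)\geq\F(B)\Big(1+\frac{t-s}8\,Q_t(u)\Big).
\end{equation}
By \eqref{eq:norm} and \eqref{eq:gap},
$\|u\|^2_{H^{\frac{1+t}2}}\leq\big(|\dB|+t(n-t)P_t(B)\big)Q_t(u)$, and
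\eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:asym}]
With the same normalization,
\[
A(E)\leq\frac{|E_u\triangle B|}{|B|}=\fint|(1+u)^n-1|=O(\|u\|_2),
\]
and we apply \eqref{eq:gap} and \eqref{eq:final}.
\end{proof}

For Theorem \ref{thm:local} it remains to change the reference ball. The following
lemma is also in \cite[Section 6]{ACMM}; we prove it by the implicit function theorem.

\begin{lemma}\label{lem:center}
Let $\eps\coloneqq\|u\|_{C^1}$ be smaller than a dimensional constant, and let
$B(z_0,r)$ be the ball with the same volume and barycenter as $E_u$. Then $E_u$ is a
graph over $B(z_0,r)$ via a function $v\in C^1(\dB)$ with $\|v\|_{C^1}=O(\eps)$.
\end{lemma}

\begin{proof}
Since $(1-\eps)B\subset E_u\subset(1+\eps)B$, we have $z_0=O(\eps)$ and
$r=1+O(\eps)$. A point $z\neq0$ lies in $E_u$ exactly when
$\Phi(z)\coloneqq|z|-u(z/|z|)\leq1$. For $x\in\dB$ and $\frac12\leq\rho\leq2$,
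\[
\Phi(z_0+\rho x)=\rho+O(\eps),\qquad\nabla\Phi(z_0+\rho x)=x+O(\eps).
\]
So $\rho\mapsto\Phi(z_0+\rho x)$ is strictly increasing on $[\frac12,2]$, and it
equals $1$ at a single point $R(x)=1+O(\eps)$. The point $z_0+\rho x$ lies in $E_u$
for $0\leq\rho\leq\frac12$ and outside $E_u$ for $\rho\geq2$. Thus $E_u$ is the
graph over $B(z_0,r)$ via $v\coloneqq R/r-1$. By the implicit function theorem $R$
is of class $C^1$, and for every unit vector $\xi\perp x$,
\[
\partial_\xi R=-R\,\frac{\nabla\Phi\cdot\xi}{\nabla\Phi\cdot x}=O(\eps).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume that $E=E_u$. If $\eta_1$ is small enough in terms of $n$, the
function $v$ given by Lemma \ref{lem:center} satisfies
$\|v\|_{C^1}\leq\eta_0(t-s)$. Theorem \ref{thm:quant} then gives
\[
\F(E)\geq\F(B)+c_0\|v\|^2_{H^{\frac{1+t}2}}\geq\F(B).
\]
If $\F(E)=\F(B)$, then $v=0$ and $E$ is a ball. Conversely, $\F$ takes the same
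value on all balls.
\end{proof}

\end{document}
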